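# The Exact Mismatched Estimation Error of Random Codes over Gaussian Vector Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A codeword of a random spherical code is sent through a Gaussian Toeplitz channel and is estimated by the conditional mean associated with a wrong channel. Huleihel and Merhav proposed single-letter expressions for the resulting mean-square error (MSE). We determine this error up to $o(n)$ at every positive rate, critical rates included, assuming only that the impulse responses are square summable. If the assumed response satisfies $\sum|k|^{1/2}|h'_k|<\infty$, the answer off the threshold is a one-line spectral formula. The exponent $1/2$ is sharp: below it, the normalized MSE need not converge. The formula corrects the earlier one in two ways. In the glassy phase the estimator is not linear, and the error may depend on the winding number of the assumed frequency response. We also resolve the jump at the threshold on the scale $1/\sqrt n$.

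## I. Introduction

The posterior distribution of a random codeword is closely related to Derrida's random energy model. Merhav, Guo and Shamai [2] used this connection to explain the phase transition of the minimum MSE (MMSE). Merhav [3] treated an estimator that uses a wrong noise variance, and found ferromagnetic, glassy and paramagnetic phases. Huleihel and Merhav [1] then considered the channel

$$\mathbf Y=A\mathbf X+\mathbf N,$$

where $A$ is Toeplitz and the receiver assumes another Toeplitz matrix $A'$. Their main result [1, Theorem 2] gives the limiting MSE for square summable responses through a long list of auxiliary quantities. Its derivation replaces Toeplitz matrices by circulants, and differentiates the exponential order of a partition function. We know of no later work that revisits this MSE.

We show that both steps can change the answer, and we replace that theorem by an exact one. Let $H,H'$ be the true and assumed frequency responses, $P$ the power, and $1/\beta'$ the assumed noise variance. The MSE per symbol vanishes below a rate $R_*$. Above it, under the summability condition of the abstract, it tends to

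$$2P-\frac1{2\pi}\int_0^{2\pi}\frac{2P\operatorname{Re}(\overline{H'}H)+1/\beta'}{|H'|^2+\kappa}\,d\omega-\vartheta\,\frac{s}{\beta'}\,c .$$

Here $s$ and $\kappa$ are two scalar parameters, $c$ is the power that condenses on the weakest modes of $A'$, and $\vartheta\in\{0,1\}$ indicates a nonzero winding number of $H'$.

Several ingredients come from elsewhere. The threshold $R_*$ is a mismatched achievable rate of a familiar type. Related rates are derived in [4] for Gaussian intersymbol interference, in [5] together with second-order terms, and in [6] for stochastic decoders. Poisson–Dirichlet weights in the random energy model go back to Ruelle [7]. Our paramagnetic argument is the truncation used in importance sampling [8]. Condensation on a sphere is the Berlin–Kac phenomenon [9], and a Gaussian comparison for matched spherical posteriors appears in [10]. Concavity has been used to obtain locally uniform convergence of microcanonical entropies [11]. We use it at the finer scale of a local limit theorem.

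Section II sets up the problem, Section III states the results, and Section IV gives examples. Section V describes the method, Section VI and the appendices contain the proofs, and Section VII concludes.

## II. Notation Conventions and Problem Formulation

### A. Notation Conventions

Vectors are in bold face, and $\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f(\omega)\,d\omega$. The symbols $o_P$ and $O_P$ denote orders in probability, and $\Phi$ is the standard normal distribution function. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm tr}$.

### B. Model and Problem Formulation

Let $\sigma$ be the uniform distribution on the sphere $\|\mathbf x\|^2=nP$ in $\mathbb R^n$. The code $\mathcal C$ consists of independent samples $\mathbf X_0,\dots,\mathbf X_{M-1}$ of $\sigma$, where $n^{-1}\ln M\to R\in(0,\infty)$. The message is uniform, and by symmetry we take $\mathbf X=\mathbf X_0$. The noise $\mathbf N\sim\mathcal N(0,I/\beta)$ is independent of the code and the message.

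The matrices are $A=\{h_{i-j}\}$ and $A'=\{h'_{i-j}\}$, where $h$ and $h'\ne0$ are real and square summable. With $z=e^{\mathrm i\omega}$, put $H=\sum h_kz^k$ and $H'=\sum h'_kz^k$. The receiver uses any $\beta'\in(0,\infty)$; the model of [1] is $\beta'=\beta$. Its estimator is

$$\hat{\mathbf X}=\sum_jw_j\mathbf X_j,\qquad w_j\propto e^{\beta'U(\mathbf X_j)},\qquad U(\mathbf x)=-\tfrac12\|\mathbf Y-A'\mathbf x\|^2,$$

with $\sum w_j=1$. Let $\mathrm{mse}(\mathcal C)$ be the mean of $\|\hat{\mathbf X}-\mathbf X\|^2$ over the message and the noise, and let $\mathrm{mse}$ be its mean over codes.

**Definition 1 (Uncoded partition function).** For $s>0$, let

$$Z(s)=\int e^{sU}d\sigma,\qquad d\mu_s=\frac{e^{sU}d\sigma}{Z(s)},\qquad \bar{\mathbf x}_s=\int\mathbf x\,d\mu_s .$$

These objects depend on $\mathbf Y$ but not on the wrong codewords.

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $B=A'^TA'$. We write $x_i$ and $X_i$ for the coordinates of $\mathbf x$ and $\mathbf X$ in the right singular basis of $A'$, and $y_i$ for those of $\mathbf Y$ in the left one.

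## III. Main Results and Discussion

For $s>0$ and $\kappa>-\lambda_1$, define

$$F_n(s,\kappa)=\frac{s\kappa}2\Big(nP-\sum_i\frac{y_i^2}{\lambda_i+\kappa}\Big)-\frac n2-\frac12\sum_i\ln\big(sP(\lambda_i+\kappa)\big),$$

and $F_n(s)=\min_\kappa F_n(s,\kappa)$. Let

$$s_n=\arg\min_{0<s\le\beta'}\frac{\ln M+F_n(s)}s,\qquad I_n=\sup_{0<s\le\beta'}\big[sU(\mathbf X)-F_n(s)\big],$$

and write $\bar{\mathbf x}=\bar{\mathbf x}_{s_n}$.

**Theorem 1 (Mismatched MSE at all rates).** In the model of Section II-B,

$$\mathrm{mse}=\mathbb E\Big[\mathbb 1\{I_n<\ln M\}\Big(\|\mathbf X-\bar{\mathbf x}\|^2+\big(1-\tfrac{s_n}{\beta'}\big)\big(nP-\|\bar{\mathbf x}\|^2\big)\Big)\Big]+o(n).\tag{1}$$

Moreover, $\mathrm{mse}(\mathcal C)=\mathrm{mse}+o_P(n)$.

The right side of (1) involves no codebook. To evaluate it, consider block lengths along which $\lambda_1$ converges to some $\lambda_*$. Put

$$\lambda=|H'|^2,\qquad S=P|H|^2+\frac1\beta,\qquad \epsilon_0=\frac1{2\beta}+\frac P2\langle|H-H'|^2\rangle,$$

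$$q(\kappa)=\Big\langle\frac{\lambda S}{(\lambda+\kappa)^2}\Big\rangle,\qquad v(s,\kappa)=\frac1s\Big\langle\frac1{\lambda+\kappa}\Big\rangle,$$

$$\kappa(s)=\inf\{\kappa>-\lambda_*:\ q(\kappa)+v(s,\kappa)\le P\}.$$

Define

$$\phi(s,\kappa)=\frac{s\kappa}2\Big(P-\Big\langle\frac S{\lambda+\kappa}\Big\rangle\Big)-\frac12-\frac12\big\langle\ln\big(sP(\lambda+\kappa)\big)\big\rangle,$$

and set $\phi(s)=\phi(s,\kappa(s))$ and $D(s)=\frac12\langle\ln(sP(\lambda+\kappa(s)))\rangle$. The critical rates are

$$R_e=D(\beta'),\qquad R_*=\sup_{0<s\le\beta'}\,[-s\epsilon_0-\phi(s)].$$

Given $R$, let $s=\beta'$ if $R\ge R_e$, and otherwise let $s$ be the unique root of $D(s)=R$. Evaluate $\kappa,q,v$ at this $s$, and put $c=P-q-v$. Then $c\ge0$, and $c>0$ is possible only if $\kappa=-\lambda_*$. Finally, let

$$\mathcal E_\vartheta(R)=2P-\Big\langle\frac{2P\operatorname{Re}(\overline{H'}H)+1/\beta'}{\lambda+\kappa}\Big\rangle-\vartheta\,\frac s{\beta'}\,c.\tag{2}$$

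**Theorem 2 (Single-letter MSE).**

a) Suppose $\lambda_1\to\lambda_*$. If $R<R_*$, then $\mathrm{mse}/n\to0$. If $R>R_*$, every limit point of $\mathrm{mse}/n$ lies in $[\mathcal E_1(R),\mathcal E_0(R)]$. If in addition $c=0$ or $\lambda_*>0$, then $\mathrm{mse}/n\to\mathcal E_0(R)$, and in distribution,

$$\frac1n\|\hat{\mathbf X}-\mathbf X\|^2\ \to\ \mathcal E_0(R)+v\Big(\sum_j\pi_j^2-1+\frac s{\beta'}\Big).\tag{3}$$

Here $(\pi_j)$ has the Poisson–Dirichlet law $\mathrm{PD}(s/\beta',0)$, and the sum is read as $0$ if $s=\beta'$.

b) Suppose $\sum|k|^{1/2}|h'_k|<\infty$. Then $\lambda_1$ converges, and $\mathrm{mse}/n\to\mathcal E_\vartheta(R)$ for every $R>R_*$. The parameters are as follows, where $\mathsf T(H')=\{h'_{i-j}\}_{i,j\ge1}$.

| $H'$ on the unit circle | $\lambda_*$ | $\vartheta$ |
|---|---|---|
| has a zero (then $c=0$) | $0$ | $0$ |
| no zero, winding number $0$ | $\lVert\mathsf T(H')^{-1}\rVert^{-2}$ | $0$ |
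| no zero, winding number $\ne0$ | $0$ | $1$ |

The next result shows that the hypothesis in b) cannot be relaxed to a smaller exponent. It also shows that both ends of the interval in a) are attained.

**Theorem 3 (Sharpness).** Let $P=\beta=\beta'=1$ and $H=1$. There is an $h'$, with $\sum|k|^a|h'_k|<\infty$ for all $a<1/2$, such that for all sufficiently large $R$,

$$\limsup_n\frac{\mathrm{mse}}n-\liminf_n\frac{\mathrm{mse}}n\ge\frac23 .$$

In particular, the limit asserted in [1, Theorem 2] need not exist under the hypotheses stated there.

**Theorem 4 (Critical window).** Suppose $\sum|k|^{1/2}(|h_k|+|h'_k|)<\infty$, $R_*>0$, and $\ln M=nR_*+t\sqrt n+o(\sqrt n)$. Let $(s_*,\kappa_*)$ be the parameters at $R=R_*$, and exclude the case $\kappa_*=-\lambda_*<0$. Then

$$\frac{\mathrm{mse}}n\to\Phi\big(t/\sqrt V\big)\,\mathcal E_\vartheta(R_*),\qquad V=\tfrac12\big[\langle(\alpha+\eta)^2\rangle-\langle\alpha\rangle^2\big]>0,$$

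where

$$\alpha=\frac{s_*P\,|\lambda+\kappa_*-\overline{H'}H|^2}{\lambda+\kappa_*},\qquad\eta=\frac{s_*\lambda}{\beta(\lambda+\kappa_*)}.$$

The ranges $R<R_*$, $R_*<R<R_e$ and $R>\max(R_*,R_e)$ are the ferromagnetic, glassy and paramagnetic phases of [1]. In the glassy phase, [1] identifies $\hat{\mathbf X}$ with the output of a linear filter. In fact a few codewords carry the posterior, and their individual parts do not average out. They contribute the second term of (1), which is asymptotically at least $(1-s/\beta')vn$. By (3), they also keep the error random in the limit.

**Remark 1.** The case excluded from Theorem 4 never occurs for a causal $h'$. Indeed, if $\lambda_*>0$ then $1/H'$ is causal as well, so $\lambda_*=\min\lambda$. Since $\lambda$ is Hölder continuous of order $1/2$, we get $q(-\lambda_*)=\infty$. In the excluded case, (1) remains valid, but we have not evaluated the limit of $\Pr\{I_n<\ln M\}$.

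## IV. Examples

**Example 1 (Matched estimation).** Let $H'=H$ and $\beta'=\beta$. Then $\kappa(\beta)=1/(\beta P)$ and $\phi'(\beta)=-\epsilon_0$. Hence $R_*=R_e=\frac12\langle\ln(1+\beta P|H|^2)\rangle$, and (2) is the Wiener error $\langle P/(1+\beta P|H|^2)\rangle$. Off the threshold this recovers [1, Theorem 1]. At $M=\lceil e^{nR_*}\rceil$, under the hypotheses of Theorem 4, the MMSE is half the Wiener error rather than zero. For $H=1$, $V=\frac12[1-(1+\beta P)^{-2}]$ is the usual dispersion of the Gaussian channel.

**Example 2 (Spectral nulls).** If $1/H'\notin L^2$, then $\lambda_*=0$ and $c=0$. Theorem 2a) therefore applies with no smoothness assumption. This covers the ideal band-limited filters of [1, Section IV].

**Example 3 (Wrong gain).** Let $P=\beta=\beta'=1$, $H=1$ and $H'=6$. Then $R_*=\frac12\ln2$ and $R_e=\ln3$. The limiting MSE is

$$2-13\sqrt{(1-e^{-2R})/72}\quad(R_*<R\le R_e),\qquad 5/9\quad(R\ge R_e).$$

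As $R\downarrow R_*$ it tends to $11/12$, whereas the linear part of the estimator has error $1/2$.

**Example 4 (A common delay).** Delay both filters of Example 3 by one sample, so that $H=z$ and $H'=6z$. None of the expressions in [1, Theorem 2] changes. However, now $\lambda_*=0$ and $\vartheta=1$. We obtain $R_*=\frac12\ln\frac{18}{13}$ and $R_e=\ln6$, and the limiting MSE is

$$\tfrac53-\tfrac{17}{648}e^{2R}\quad(R_*<R\le R_e),\qquad 13/18\quad(R\ge R_e).$$

The last input symbol is never observed. A receiver that overestimates the gain favors the codewords that store much of their energy in that symbol. Thus a single singular value, invisible to Szegő's theorem, changes both the threshold and the error.

## V. Proof Outline and Tools

### A. Proof Outline

We compare $\mu_s$ with a Gaussian law. The difficulty is that one coordinate may hold a fixed fraction of the energy, so the norm need not obey a central limit theorem. Adding two exponential variables to the norm and the score makes their joint density log-concave. Weak convergence then gives a local limit theorem, whatever the spectrum of $B$.

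This local theorem controls the wrong codewords in both phases and at the boundary between them. A convexity argument in the noise shows that the transmitted codeword either dominates or is negligible, even at $R_*$. It then remains to evaluate $\bar{\mathbf x}$.

### B. Background Results

**(T1)** Marginals of log-concave functions are log-concave [12].

**(T2)** If log-concave densities converge weakly to a density, they converge almost everywhere [13, Proposition 2]. Suppose concave functions converge on a dense subset of an open convex set to a finite limit. Then they converge locally uniformly and are locally equi-Lipschitz. Their subgradients, taken at converging points, converge wherever the limit is differentiable [14, Theorems 10.6, 10.8, 24.5].

**(T3)** Let $(a_j)$ be a Poisson process of intensity $se^{-sa}da$, with $s<\beta'$. The ordered normalized weights $\pi_j\propto e^{\beta'a_j}$ have law $\mathrm{PD}(s/\beta',0)$, and $\mathbb E\sum\pi_j^2=1-s/\beta'$ [7].

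**(T4)** Let $a=\sum a_kz^k$ satisfy $\sum|k|^{1/2}|a_k|<\infty$, and have no zeros and winding number $0$. Then $\mathsf T(a)$ is invertible, and the smallest singular value of its $n\times n$ section tends to $\|\mathsf T(a)^{-1}\|^{-1}$ [15]. Also, $a=a_-a_+$, where $a_+^{\pm1}$ contain only nonnegative powers, $a_-^{\pm1}$ contain only nonpositive powers, and all four satisfy the same summability condition [16].

## VI. Proof of Theorems 1 and 2

It suffices to prove each convergence along a further subsequence of any given subsequence. Since $\lambda_1\le\sum h_k'^2$, we may assume $\lambda_1\to\lambda_*$. The next lemma is proved in Appendix A.

**Lemma 1.** Let $f:[0,\infty)\to\mathbb R$ be bounded, and continuous at $\lambda(\omega)$ for almost every $\omega$. Then, in probability, $U(\mathbf X)/n\to-\epsilon_0$ and

$$\frac1n\sum_if(\lambda_i)\Big(1,\,X_i^2,\,y_i^2,\,\frac{\sqrt{\lambda_i}X_iy_i}{1+\lambda_i}\Big)\to\Big\langle f(\lambda)\Big(1,\,P,\,S,\,\frac{P\operatorname{Re}(\overline{H'}H)}{1+\lambda}\Big)\Big\rangle .$$

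Along a subsequence, this holds almost surely for all such $f$ simultaneously.

In particular, $\lambda\ge\lambda_*$ almost everywhere. In Steps 1 and 2, we fix a realization of the sequence $(\mathbf X,\mathbf Y)$ for which these limits hold.

### Step 1: The Gaussian comparison

For $s>0$ and $\kappa>-\lambda_1$, put

$$m_i=\frac{\sqrt{\lambda_i}\,y_i}{\lambda_i+\kappa},\qquad\tau_i=\frac1{s(\lambda_i+\kappa)},\qquad z_i=\frac{x_i-m_i}{\sqrt{\tau_i}}.$$

Completing the square gives, on the sphere,

$$sU(\mathbf x)-F_n(s,\kappa)=\frac12\sum_i\ln\frac P{\tau_i}+\frac{n-\|\mathbf z\|^2}2.\tag{4}$$

The minimizer $\kappa_n(s)$ of $F_n(s,\cdot)$ is determined by

$$\sum_i(\tau_i+m_i^2)=nP.\tag{5}$$

Let $D_n(s)=\frac12\sum\ln(P/\tau_i)$ at this minimizer. The following lemma is also proved in Appendix A.

**Lemma 2.** The function $\phi$ is strictly convex and continuously differentiable, and $D=s\phi'-\phi$ increases strictly from $D(0+)=0$. The same holds for $F_n$ and $D_n$. If $t_n\to t>0$, then $\kappa_n(t_n)\to\kappa(t)$, $F_n(t_n)/n\to\phi(t)$, and $D_n(t_n)/n\to D(t)$.

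The derivative of $(\ln M+F_n(s))/s$ is $(D_n(s)-\ln M)/s^2$. Hence $s_n$ converges to the value $s$ of Section III, and

$$D_n(s_n)\le\ln M,\quad\text{with equality if }s_n<\beta'.\tag{6}$$

From now on, $\mathbf m$, $\tau_i$ and $\mathbf z$ are taken at $(s_n,\kappa_n(s_n))$. We write

$$\mu=\mu_{s_n},\qquad\Lambda=\ln Z(s_n),\qquad\bar u=F_n'(s_n),\qquad T(u)=\sigma\{U>u\}.$$

By monotone convergence $v<\infty$, so $\lambda+\kappa>0$ almost everywhere. Since $H'\ne0$, Lemma 1 gives a constant $K_0$ such that, for large $n$,

$$\sum_{i:\,\tau_i\le K_0}\tau_im_i^2\ge n/K_0.\tag{7}$$

The next lemma is the main estimate. It is proved in Appendix B.

**Lemma 3.** Let $u_n=\bar u+O(\sqrt n)$.

(i) We have $\Lambda=F_n(s_n)+O(\ln n)$ and $T(u_n)\asymp n^{-1/2}e^{\Lambda-s_nu_n}$. For fixed $a$, $T(u_n+a)/T(u_n)\to e^{-sa}$. Under $\mu$, the variable $(U-\bar u)/\sqrt n$ is tight, and $\liminf\mu\{U\le u_n\}>0$.

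(ii) For fixed $\epsilon>0$, the mean of $\sigma(\cdot\mid u_n<U\le u_n+\epsilon)$ is $\bar{\mathbf x}+o(\sqrt n)$.

(iii) Let $\Pi$ project onto a set $\mathcal I$ of coordinates with $\max_{\mathcal I}\tau_i=o(n)$. For unit vectors $\mathbf e_n$ in its range, $\mathbf e_n^T(\mathbf x-\mathbf m)=o_P(\sqrt n)$ under both $\mu$ and $\sigma(\cdot\mid U>u_n)$. Moreover,

$$\Pi\bar{\mathbf x}=\Pi\mathbf m+o(\sqrt n),\qquad\int\|\Pi\mathbf x\|^2d\mu\ge\sum_{\mathcal I}(\tau_i+m_i^2)-o(n).$$

Since $u_n$ is an arbitrary sequence, the estimates are uniform on windows of width $O(\sqrt n)$.

### Step 2: The wrong codewords

Let $Z_e=\sum_{j\ge1}e^{\beta'U(\mathbf X_j)}$, $\tilde w_j=e^{\beta'U(\mathbf X_j)}/Z_e$, and $\hat{\mathbf X}_e=\sum_{j\ge1}\tilde w_j\mathbf X_j$.

**Proposition 1.** With respect to the wrong codewords,

$$\frac{\ln Z_e}{\beta'}=\frac{\ln M+F_n(s_n)}{s_n}+O_P(\ln n),\tag{8}$$

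$$\mathbb E\|\hat{\mathbf X}_e-\mathbf X\|^2=\|\bar{\mathbf x}-\mathbf X\|^2+\Big(1-\frac s{\beta'}\Big)(nP-\|\bar{\mathbf x}\|^2)+o(n).\tag{9}$$

If $\tau_1=o(n)$, then (9) also holds in probability without the expectation, with $\sum\tilde w_j^2$ in place of $1-s/\beta'$. This sum converges in law to the sum in (3).

*Proof.* Put $M'=M-1$, fix $\delta\in(0,1]$, and define $u_n$ by $M'T(u_n)=\delta$. By Lemma 3(i), for $|u-\bar u|\le\sqrt n$,

$$\ln(M'T(u))=\ln M-D_n(s_n)-s_n(u-\bar u)+O(\ln n).$$

So (6) gives $u_n\ge\bar u-O(\ln n)$. If $s_n<\beta'$, it gives $u_n=\bar u+O(\ln n)$ and $\bar u=(\ln M+F_n(s_n))/s_n$.

*Case $s<\beta'$.* Take $\delta=1$. Since $M'T(u_n+a)\to e^{-sa}$, the points $U(\mathbf X_j)-u_n$ converge to the Poisson process in (T3). Furthermore,

$$M'T(u_n-a)\le C(1+a)e^{s_na}\qquad(a\ge0).$$

For $a\le\sqrt n$ this is Lemma 3(i). For $a>\sqrt n$ it follows from $T(u)\le e^{\Lambda-s_nu}$. Therefore, the expected contribution to $Z_ee^{-\beta'u_n}$ of the scores below $u_n-K$ tends to zero as $K\to\infty$, uniformly for large $n$. Thus $\ln Z_e=\beta'u_n+O_P(1)$, which proves (8), and $\sum\tilde w_j^2\to\sum\pi_j^2$ in law.

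Round the scores to the grid $u_n+\epsilon\mathbb Z$. The resulting weights $w_j^\epsilon$ satisfy $\sum|w_j^\epsilon-\tilde w_j|\le e^{\beta'\epsilon}-1$. Given the rounded scores, the codewords are independent, with means $\mathbf b_j$ say. Hence the conditional mean of $\|\sum w_j^\epsilon\mathbf X_j-\mathbf X\|^2$ is exactly

$$\Big\|\sum_jw^\epsilon_j\mathbf b_j-\mathbf X\Big\|^2+\sum_j(w_j^\epsilon)^2(nP-\|\mathbf b_j\|^2).$$

By Lemma 3(ii), $\mathbf b_j=\bar{\mathbf x}+o(\sqrt n)$ for scores within $K$ of $u_n$. Letting $n\to\infty$, then $K\to\infty$, and then $\epsilon\to0$, we obtain (9) from (T3).

Now suppose $\tau_1=o(n)$. Given their number, which is tight, the codewords with scores above $u_n-K$ are independent samples of $\sigma(\cdot\mid U>u_n-K)$. By Lemma 3(iii), the inner products of their deviations $\mathbf X_j-\mathbf m$ with one another, with $\mathbf m$, and with $\mathbf X$ are $o_P(n)$. Also $\bar{\mathbf x}=\mathbf m+o(\sqrt n)$. Expanding the square gives the last assertion.

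*Case $s=\beta'$.* Take $\delta$ small. With probability at least $1-\delta$, no score exceeds $u_n$. Put

$$\xi_j=e^{\beta'(U(\mathbf X_j)-u_n)}\mathbb 1\{U(\mathbf X_j)\le u_n\}\in[0,1],\qquad L_n=M'\,\mathbb E\xi_1 .$$

We claim that $L_n\to\infty$. If $u_n-\bar u=O(\sqrt n)$, then by Lemma 3(i) each fixed unit interval below $u_n$ contributes asymptotically at least $\delta(1-e^{-\beta'})$ to $L_n$. If $(u_n-\bar u)/\sqrt n\to\infty$, then $s_n=\beta'$ eventually, and

$$L_n\ge\delta\,\frac{\mu\{U\le u_n\}}{\mu\{U>u_n\}}\to\infty .$$

Chebyshev's inequality now gives

$$\frac{\sum\xi_j}{L_n}=1+o_P(1),\qquad\frac{\sum\xi_j\mathbf X_j}{L_n}=\int\mathbf x\,d\nu+o_P(\sqrt n),$$

where $d\nu\propto e^{(\beta'-s_n)U}\mathbb 1\{U\le u_n\}d\mu$.

Under $\nu$, the variable $(U-\bar u)/\sqrt n$ is tight. For the lower tail, $U$ is stochastically larger under $\nu$ than under $\mu(\cdot\mid U\le u_n)$. For the upper tail, either $u_n=\bar u+O(\ln n)$, or $s_n=\beta'$ and $\nu\le C\mu$. On each cell of the grid $u_n+\epsilon\mathbb Z$, the density $d\nu/d\sigma$ varies by a factor of at most $e^{\beta'\epsilon}$. Lemma 3(ii), followed by $\epsilon\to0$, gives $\int\mathbf x\,d\nu=\bar{\mathbf x}+o(\sqrt n)$. As $\delta$ is arbitrary, $\hat{\mathbf X}_e=\bar{\mathbf x}+o_P(\sqrt n)$ and $\sum\tilde w_j^2\to0$.

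Finally, with probability at least $1-\delta-o(1)$, we have $\ln Z_e=\beta'u_n+\ln L_n+o_P(1)$. If $s_n=\beta'$, then $\beta'u_n+\ln L_n=\ln M+\Lambda+O(1)$. If $s_n<\beta'$, then $1\le L_n\le M'e^{\Lambda-s_nu_n}=O(\sqrt n)$. In both cases (8) follows. ∎

### Step 3: The transmitted codeword

Let $\Delta=\beta'^{-1}\ln Z_e-U(\mathbf X)$. Then

$$\hat{\mathbf X}-\mathbf X=\frac{\hat{\mathbf X}_e-\mathbf X}{1+e^{-\beta'\Delta}}.\tag{10}$$

By (8), $\Delta=\bar\Delta+o_P(\sqrt n)$, where $\bar\Delta=(\ln M+F_n(s_n))/s_n-U(\mathbf X)$. Note that $\bar\Delta>0$ if and only if $I_n<\ln M$. Also,

$$\frac\Delta n\to d(\beta)=\inf_{s\le\beta',\ \kappa>-\lambda_*}\Big[\frac{R+\phi(s,\kappa)}s+\epsilon_0\Big],\tag{11}$$

and $d(\beta)$ has the sign of $R-R_*$. We next show that

$$\lim_{\epsilon\to0}\limsup_n\Pr\{|\Delta|\le\epsilon\sqrt n\}=0.\tag{12}$$

The bracket in (11) depends on $\beta$ only through the positive additive term $\frac1{2\beta}\langle\lambda/(\lambda+\kappa)\rangle$. Hence $d(4\beta)<d(\beta)$.

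Fix the code and the direction of $\mathbf N$, and view $\Delta$ as a function of $r=\|\mathbf N\|$. The difference $U(\mathbf X_j)-U(\mathbf X)$ is affine in $\mathbf N$, with linear part $\mathbf N^TA'(\mathbf X_j-\mathbf X)$. So $\Delta(r)$ is convex. Halving the noise replaces $\beta$ by $4\beta$. Thus, for some $\gamma>0$ and with probability tending to one,

$$\Delta(r)-\Delta(r/2)\ge\gamma n.\tag{13}$$

By convexity, $\Delta'(r)\ge\gamma'\sqrt n$ with probability tending to one, for some $\gamma'>0$. The set of $r$ on which this inequality holds and $|\Delta|\le\epsilon\sqrt n$ has length at most $2\epsilon/\gamma'$. The density of $\|\mathbf N\|$ is bounded uniformly in $n$, so (12) follows.

Consequently, $(1+e^{-\beta'\Delta})^{-1}=\mathbb 1\{I_n<\ln M\}+o_P(1)$. This indicator depends only on $(\mathbf X,\mathbf Y)$, which is independent of the wrong codewords. Equations (9) and (10) and bounded convergence prove (1).

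### Step 4: Concentration over codes

Let $\bar w_j$ be the average of $w_j$ over the message and the noise. Deleting codeword $j$ from the estimator moves $\hat{\mathbf X}$ by at most $2\sqrt{nP}\,w_j$. Deleting it also from the sum over messages therefore changes $\mathrm{mse}(\mathcal C)/n$ by at most $4P/M+8P\bar w_j$. By the Efron–Stein inequality, it suffices to show that $\mathbb E\sum\bar w_j^2\to0$.

This expectation equals $\Pr\{J=J'\}$, where $J$ and $J'$ are posterior samples from two independent transmissions with the same code. Let the second transmission use message $i$ and noise $\mathbf N$. Then $\Pr\{J=i\}=1/M$. By (13), with probability tending to one,

$$\sum_{j\ne i}\tilde w_j\,e^{-\beta'\mathbf N^TA'(\mathbf X_j-\mathbf X_i)/2}\le e^{-\beta'\gamma n}.$$

So, with probability tending to one, either $J'=i$ or $\mathbf N^TA'(\mathbf X_{J'}-\mathbf X_i)>\gamma n$. On the other hand, $\mathbf N$ is independent of $(\mathbf X_J,\mathbf X_i)$, and $\|A'\|\le\sum_{|k|<n}|h'_k|=o(\sqrt n)$. Thus $\mathbf N^TA'(\mathbf X_J-\mathbf X_i)=o_P(n)$. Hence $\Pr\{J=J'\}\to0$, and Theorem 1 is proved. ∎

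### Step 5: Evaluation of the mean

By (11), the indicator in (1) tends to $0$ for $R<R_*$ and to $1$ for $R>R_*$. The factor that it multiplies, divided by $n$, is

$$2P-\frac{2\mathbf X^T\bar{\mathbf x}}n-\frac{s_n}{\beta'}\Big(P-\frac{\|\bar{\mathbf x}\|^2}n\Big).\tag{14}$$

Choose $\delta>0$ so that $\{\lambda+\kappa=\delta\}$ is a null set. Let $\Pi$ project onto $\mathcal I=\{i:\lambda_i+\kappa>\delta\}$. Let $q_\delta$ and $v_\delta$ be the integrals $q$ and $v$ restricted to $\{\lambda+\kappa>\delta\}$. Lemmas 1 and 3(iii) give

$$\frac{\|\Pi\bar{\mathbf x}\|^2}n\to q_\delta,\qquad\limsup\frac{\|(I-\Pi)\bar{\mathbf x}\|^2}n\le P-q_\delta-v_\delta .$$

The limits of $1-|\mathcal I|/n$ and of $\|(I-\Pi)\mathbf X\|^2/n$ tend to zero with $\delta$. Letting $\delta\to0$, we obtain

$$\frac{\mathbf X^T\bar{\mathbf x}}n\to P\Big\langle\frac{\operatorname{Re}(\overline{H'}H)}{\lambda+\kappa}\Big\rangle,\qquad q-o(1)\le\frac{\|\bar{\mathbf x}\|^2}n\le q+c+o(1).$$

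At these two extremes, (14) tends to $\mathcal E_1$ and $\mathcal E_0$ respectively. This proves the bounds in a). We now consider three cases.

*Case $c=0$.* The extremes coincide. By (5), $\sum_{i\notin\mathcal I}\tau_i\le n(P-q_\delta-v_\delta+o(1))$, so $\tau_1=o(n)$. Proposition 1 gives (3).

*Case $\lambda_*>0$.* Given $\mathbf X$, the $y_i$ are independent Gaussians of variance $1/\beta$. Bounding their density and using the volume of a ball,

$$\Pr\Big\{\sum_{i\le k}y_i^2\le\epsilon k\Big\}\le(e\beta\epsilon)^{k/2}.$$

So, outside an event whose probability tends to zero with $\epsilon$ uniformly in $n$, we have $\sum_{i\le k}y_i^2\ge\epsilon k$ for all $k$. The $\tau_i$ are nonincreasing and $m_i^2=s_n^2\lambda_iy_i^2\tau_i^2$. Summation by parts and (5) yield

$$\epsilon\sum_i\tau_i^2\le\sum_iy_i^2\tau_i^2\le\frac{nP}{s_n^2\lambda_1}.$$

Thus $\sum\tau_i^2=O_P(n)$. It follows that $\tau_1=o_P(n)$ and, by Cauchy–Schwarz on the complement of $\mathcal I$, that $\sum\tau_i/n\to v$. By Lemma 3(iii) and (5), $\|\bar{\mathbf x}\|^2/n\to P-v=q+c$. Together with Proposition 1, this completes a).

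*Case of a split spectrum.* Suppose that $\lambda_*=0$ and that, for a fixed $k$,

$$\liminf\lambda_{k+1}>0,\qquad\sqrt{n\lambda_i}\,y_i=o_P(1)\quad(i\le k).\tag{15}$$

We may assume $c>0$, so that $\kappa=0$. Pairing $x_i$ with $-x_i$ gives

$$|\bar x_i|\le\sqrt{nP}\,\tanh\big(s_n\sqrt{nP\lambda_i}\,|y_i|\big)=o_P(\sqrt n)\qquad(i\le k).$$

For small $\delta$, all the other coordinates lie in $\mathcal I$. Hence $\|\bar{\mathbf x}\|^2/n\to q$, and (14) tends to $\mathcal E_1$.

For b), note that $H'$ is Hölder continuous of order $1/2$. If it has a zero, then $\lambda_*=0$ and $\langle1/\lambda\rangle=\infty$, so $c=0$. If it has no zero and winding number $0$, (T4) gives the stated $\lambda_*>0$. The remaining case follows from the next lemma, proved in Appendix C, which implies (15). ∎

**Lemma 4.** Let $\sum|j|^{1/2}|h'_j|<\infty$, and let $H'$ have no zero and winding number $\pm k$, with $k\ge1$. Then $\lambda_k=o(1/n)$, $\liminf\lambda_{k+1}>0$, and $y_i=O_P(1)$ for $i\le k$.

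## VII. Conclusion

At every positive rate, the mismatched MSE of a random spherical code is given by the uncoded expression (1). For responses with $\sum|k|^{1/2}|h'_k|<\infty$ it reduces, off the threshold, to (2), and no smaller exponent guarantees a limit. The glassy phase contributes a Poisson–Dirichlet term, and the smallest singular values of the assumed channel can change both the threshold and the error.

## Appendix A: Proof of Lemmas 1 and 2

*Lemma 1.* First let $f$ be constant or in $C_c^1[0,\infty)$. The four sums are normalized traces or bilinear forms in $\mathbf X,\mathbf Y$ of blocks of $g(\mathcal A')$, where

$$\mathcal A'=\begin{pmatrix}0&A'\\A'^T&0\end{pmatrix},\qquad g(t)=f(t^2)\ \text{ or }\ \frac{tf(t^2)}{1+t^2}.$$

Both functions $g$ are bounded and Lipschitz.

Let $C$ and $C'$ be the circulants generated by $h$ and $h'$ truncated to $|k|\le K$ and $|k|\le K'$. Then $\|A-C\|_F^2/n\to\sum_{|k|>K}h_k^2$, and likewise for $A'$. Replacing $\mathbf Y$ by $C\mathbf X+\mathbf N$ therefore costs an error whose mean tends to zero as $n\to\infty$ and then $K\to\infty$.

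For fixed $K$, the vector $(C\mathbf X+\mathbf N,\mathbf X)$ has bounded covariance. For symmetric matrices, $\|g(G_1)-g(G_2)\|_F\le\operatorname{Lip}(g)\|G_1-G_2\|_F$. So replacing $A'$ by $C'$ costs an error that vanishes as $K'\to\infty$. For circulants, the means are Riemann sums and the variances are $O(1/n)$. Let $n$, $K'$ and $K$ tend to infinity in this order.

Take a subsequence on which convergence is almost sure for $f=1$ and a countable dense family of such $f$. The first three components then converge weakly as finite positive measures. So does the sum of the last three components, which is positive. This gives the claim for all admissible $f$. For $U(\mathbf X)$, use $f=1$ with $h-h'$ in place of $h$. ∎

*Lemma 2.* We have $\partial_\kappa\phi(s,\kappa)=\frac s2(P-q-v)$, which is strictly increasing in $\kappa$. So $\kappa(s)$ is the minimizer, by monotone convergence if it is the endpoint.

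In the variables $s$ and $\gamma=s\kappa$, the function $2\phi$ is affine plus

$$\Big\langle\frac{s^2\lambda S}{\gamma+s\lambda}-\ln(\gamma+s\lambda)\Big\rangle .$$

Both terms are convex. On any segment along which $s$ varies, one of them is strictly convex wherever $\lambda>0$. Hence $\phi(s)$ is strictly convex. At each $s_0$ it is touched from above by the smooth function $\phi(\cdot,\kappa(s_0))$. It is therefore differentiable with the same derivative, which gives $s\phi'-\phi=D$. Strict convexity makes $D$ strictly increasing. The same arguments apply to $F_n$.

For fixed $\kappa>-\lambda_*$, Lemma 1 gives the convergence of $F_n(t_n,\kappa)/n$ and of its $\kappa$-derivative. The logarithms are uniformly integrable, because $\sum\lambda_i/n$ is bounded. Monotonicity of the derivative gives $\kappa_n(t_n)\to\kappa(t)$. For $\kappa\ge\kappa_n(s)$ we have $0\le\partial_\kappa F_n\le snP/2$, so $F_n(t_n)/n\to\phi(t)$. Convexity gives the convergence of the derivatives in $s$, and hence of $D_n/n$.

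Finally,

$$F_n(s,\kappa)=\ln\int_{\mathbb R^n}e^{sU(\mathbf x)-s\kappa(\|\mathbf x\|^2-nP)/2}d\mathbf x-\frac n2\ln(2\pi eP).$$

Jensen's inequality under $\mathcal N(0,PI)$, and the choice $\kappa=1/(sP)$, give

$$-\tfrac s2\big(\|\mathbf Y\|^2+P\operatorname{tr}B\big)\le F_n(s)\le0 .$$

With convexity, this yields $D_n(0+)=D(0+)=0$. ∎

## Appendix B: Proof of Lemma 3

We pass to subsequences freely. Let $G$ be the law on $\mathbb R^n$ under which the $z_i$ are independent standard normals. Put $Q=\|\mathbf x\|^2$. By (5), $\mathbb E_GQ=nP$. By (5) and (7), its variance $b^2=\sum(2\tau_i^2+4\tau_im_i^2)$ satisfies $4n/K_0\le b^2\le4n^2P^2$. Write

$$\bar Q=\frac{Q-nP}b=\sum_i\big[a_i(z_i^2-1)+d_iz_i\big],\qquad\bar Z=\frac{\|\mathbf z\|^2-n}{\sqrt{2n}},\qquad\ell=\frac{\mathbf e_n^T(\mathbf x-\mathbf m)}{\sqrt n}.$$

Here $a_i=\tau_i/b$ is nonincreasing in $i$, and $\mathbf e_n$ is any sequence of unit vectors. Under $G$, the variance of $\ell$ is at most $\tau_1/n\le P$.

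**1) The weak limit.** Assume that all coefficients converge for each fixed $i$. Denote the limits of $a_i,d_i$ by $a_i^\infty,d_i^\infty$. Assume also that $\operatorname{Cov}(\bar Q,\bar Z)\to\rho$; this covariance is at most $P\sqrt{2n}/b$.

Let $\mathcal H_n=\{i\le k_n:a_i^\infty>0\}$. Choose $k_n\to\infty$ so slowly that $k_n=o(n)$, that $\min_{\mathcal H_n}\tau_i\to\infty$, and that the parts of $\bar Q$ and $\ell$ indexed by $\mathcal H_n$ converge in $L^2$. Outside $\mathcal H_n$ the quadratic coefficients tend uniformly to zero. All cumulants of order at least three of the remaining parts then vanish, so these parts are jointly Gaussian in the limit. Since $\ell$ and $\bar Z$ are uncorrelated,

$$(\bar Q,\bar Z,\ell)\Rightarrow(W+\rho\zeta,\ \zeta,\ \ell_\infty),\qquad W=W_0+\sum_{i:\,a_i^\infty>0}\big[a_i^\infty(z_i^2-1)+d_i^\infty z_i\big].$$

Here $\zeta$ is standard normal and independent of $(W,\ell_\infty)$. The variable $W_0$ is a centered Gaussian independent of the $z_i$, and $\ell_\infty$ is jointly Gaussian with $W_0$ and the $z_i$.

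If $\rho=0$, then $\operatorname{Var}W=1$. If $\rho\ne0$, then $\tau_1\le b=O(\sqrt n)$, so $\ell_\infty=0$. In that case (7) also gives $\operatorname{Var}W_0\ge\liminf\sum_{i\notin\mathcal H_n}d_i^2>0$.

The density of $W$ is continuous and positive on $(w_-,\infty)$, where $w_-=\operatorname{ess\,inf}W<0$. This is clear if $W_0\ne0$, in which case $w_-=-\infty$. It is also clear if $W$ is a single shifted noncentral chi-square. Otherwise, the first two terms have a bounded density, which is continuous and positive to the right of its lower endpoint. Convolution with the rest, which is constant or atomless, preserves these properties.

We use the log-concave weights $g=e^{\theta\ell}$, $\theta\in\mathbb R$, and, for $\Pi$ as in (iii), $g=e^{-\|\Pi\mathbf x\|^2/n}$. The latter converges in $G$-probability to a positive constant, since $\operatorname{Var}_G\|\Pi\mathbf x\|^2\le4nP\max_{\mathcal I}\tau_i$.

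Let $f_g$ be the density of $W$ weighted by the limit of $g$. Weighting by $e^{\theta\ell_\infty}$ only shifts the underlying Gaussians and gives an equivalent measure. So $f_g$ is also continuous and positive on $(w_-,\infty)$. Either $\rho=0$ or the limit of $g$ is constant. Hence, for all $\zeta$,

$$f_g(-\rho\zeta)=L_g\,f_1(-\rho\zeta),\qquad L_g=f_g(0)/f_1(0).\tag{16}$$

**2) Log-concavity.** The function $\Psi(\mathbf x)=\|\mathbf z\|^2-\|\mathbf x\|^2/\tau_1$ is convex, since $\tau_1$ is the largest variance. By (T1),

$$\Omega(r,\psi)=\int g(\mathbf x)\,\mathbb 1\{Q\le r,\ \Psi\le\psi\}\,d\mathbf x$$

is log-concave. Let $E_1,E_2$ be independent exponential variables of mean $2$, and let $C_n=\prod(2\pi\tau_i)^{-1/2}$. Under $g\,dG$, the pair $(Q+\tau_1E_1,\Psi+E_2)$ has the log-concave density

$$p(r,\psi)=\frac{C_n}{4\tau_1}\,e^{-r/(2\tau_1)-\psi/2}\,\Omega(r,\psi).$$

Differentiating in $r$ recovers the sphere:

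$$(p+2\tau_1\partial_rp)(nP,\psi)=\frac{C_n\omega_n}2\,e^{-nP/(2\tau_1)-\psi/2}\int g\,\mathbb 1\{\Psi\le\psi\}\,d\sigma,$$

where $\omega_n=\pi^{n/2}(nP)^{n/2-1}/\Gamma(n/2)$. The derivative exists because the level sets of $\Psi$ on the sphere are null, as $\mathbf m\ne0$.

Change variables to $\xi=(r-nP)/b$ and $\zeta=(\psi+r/\tau_1-n)/\sqrt{2n}$. The new density $\bar p_n$ is that of

$$\big(\bar Q+a_1E_1,\ \bar Z+(E_1+E_2)/\sqrt{2n}\big).$$

The operator $2\tau_1\partial_r$ becomes the derivative in the direction $(2a_1,\sqrt{2/n})$.

By part 1 and (T2), $\bar p_n\to\Phi'(\zeta)k(\xi-\rho\zeta)$ locally uniformly near the line $\xi=0$. Here $k$ is the weighted density of $W+a_1^\infty E_1$.

- If $a_1^\infty>0$, then $k$ is $C^1$ on $(w_-,\infty)$ and $k+2a_1^\infty k'=f_g$. The directional derivatives converge by (T2).
- If $a_1^\infty=0$, then $k=f_g$, and the directional derivatives tend to zero by the equi-Lipschitz property.

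In both cases, locally uniformly in $\zeta$,

$$bC_n\omega_n\sqrt{n/2}\;e^{-(n+\zeta\sqrt{2n})/2}\int g\,\mathbb 1\{\bar Z\le\zeta\}\,d\sigma\ \to\ \Phi'(\zeta)f_g(-\rho\zeta).\tag{17}$$

The same argument, applied to the log-concave marginal density of $\bar Q+a_1E_1$, gives

$$bC_n\omega_n\int g\,e^{-\|\mathbf z\|^2/2}d\sigma\ \to\ \int\Phi'(\zeta)f_g(-\rho\zeta)\,d\zeta.\tag{18}$$

**3) Conclusion.** By Stirling's formula, $\ln(C_n\omega_n)=D_n(s_n)+n/2+O(\ln n)$. So (4) and (18) give $\Lambda=F_n(s_n)+O(\ln n)$.

On the sphere, (4) reads $U=\bar u-\bar Z\sqrt{n/2}/s_n$. Put $u=\bar u-\zeta\sqrt{n/2}/s_n$. Dividing (17) and (18) by the case $g=1$ of (18), and using (16), we get

$$\sqrt{n/2}\;e^{s_nu-\Lambda}\int_{U>u}g\,d\sigma\to L_g\,p_\infty(\zeta),\qquad\int g\,d\mu\to L_g.\tag{19}$$

The convergence is locally uniform in $\zeta$, and $p_\infty\propto\Phi'(\zeta)f_1(-\rho\zeta)$ is a continuous, positive probability density.

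For $g=1$, the left side of the first limit is the density of $\bar Z+E_2/\sqrt{2n}$ under $\mu$. Together with Scheffé's theorem, this proves (i).

For $g=e^{\theta\ell}$, (19) shows that the Laplace transforms of $\ell$ under $\sigma(\cdot\mid U>u_n)$ and under $\mu$ have the same limit. On the sphere $|\ell|\le2\sqrt P$, so the means of $\ell$ have the same limit too. Choosing $\mathbf e_n$ along the difference of the two mean vectors shows that this difference is $o(\sqrt n)$. Apply this at $u_n$ and at $u_n+\epsilon$. Since $T(u_n+\epsilon)/T(u_n)\to e^{-s\epsilon}<1$, we obtain (ii).

If $\mathbf e_n$ lies in the range of $\Pi$, then $\ell_\infty=0$ and $L_g=1$. This gives the first two claims of (iii). The last claim follows from (19) with $g=e^{-\|\Pi\mathbf x\|^2/n}$ and Jensen's inequality. ∎

## Appendix C: Proof of Lemma 4

This is a quantitative form of the splitting phenomenon of Roch and Silbermann; see [15].

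Replacing $H'(z)$ by $H'(1/z)$ transposes $A'$, and $A'^T$ is $A'$ with the coordinates reversed. To construct approximate null vectors for both matrices, we may therefore assume that the winding number is $-k$. By (T4), $H'=z^{-k}a_-a_+$.

The first $n-k$ rows of $A'$ are rows of the $n\times n$ section of $\mathsf T(a_-a_+)$. The singular values of that section are bounded below, so $\liminf\lambda_{k+1}>0$.

The coefficient sequences of $z^j/a_+$, $0\le j<k$, are linearly independent and lie in the kernel of $\mathsf T(H')$. They are in $\ell^1$, and their tails beyond index $n$ have norm $o(n^{-1/2})$. Orthonormalize them, truncate them, and reverse the coordinates if needed. We obtain $k$ asymptotically orthonormal vectors $\boldsymbol\xi$, with bounded $\ell^1$ norms and $\|A'^T\boldsymbol\xi\|=o(n^{-1/2})$. Hence $\lambda_k=o(1/n)$.

Because of the spectral gap, each left singular vector $\mathbf u_i$, $i\le k$, lies within $o(n^{-1/2})$ of a bounded linear combination of these vectors. Since $\|A^T\boldsymbol\xi\|\le\|h\|_{\ell^2}\|\boldsymbol\xi\|_{\ell^1}$ and $\|A\|=O(\sqrt n)$, we get

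$$\mathbb Ey_i^2=P\|A^T\mathbf u_i\|^2+1/\beta=O(1).\qquad∎$$

## Appendix D: Proof of Theorem 3

Take

$$H'=4\Big(z+\sum_{j\ge1}\epsilon_jz^{1-n_j}\Big),\qquad\epsilon_j=\frac{\ln n_j}{\sqrt{n_j}},$$

where $n_{j+1}\ge2n_j$ and $\sum\epsilon_j\le1/4$. The summability claim is immediate.

Deleting the first row and the last column of $A'/4$ leaves a matrix $I+E$ with $\|E\|\le1/4$. So $\lambda_2$ is bounded below. By block elimination, $\sqrt{\lambda_1}$ lies between absolute constant multiples of $|\Gamma_n|$, where $\Gamma_n$ is the scalar Schur complement of $I+E$.

Let $\Gamma_n^{(j)}$ be this complement for the filter truncated after $j$ terms of the sum. That filter has winding number $1$, so $\Gamma_n^{(j)}=o(n^{-1/2})$ by Lemma 4. Choose $n_{j+1}$ so large that $|\Gamma_n^{(j)}|\le n^{-1/2}/j$ for all $n\ge n_{j+1}-1$.

The next tap first appears at $n=n_{j+1}$, in the upper right corner. Thus $\Gamma_n=\Gamma_n^{(j)}$ at $n=n_{j+1}-1$, and $\Gamma_n=\Gamma_n^{(j)}+\epsilon_{j+1}$ at $n=n_{j+1}$. Along the first sequence $n\lambda_1\to0$. Along the second, $n\lambda_1\asymp\ln^2n$. Both sequences have $\lambda_*=0$.

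Let $R>\max(R_e,R_*)$, so that $s=1$. Since $S=2$ and $\lambda\ge9$, we have $\kappa=0$ and $c=1-\langle3/\lambda\rangle\ge2/3$.

Along the first sequence, (15) holds, because $\mathbb Ey_1^2=2$. So $\mathrm{mse}/n\to\mathcal E_1$.

Along the second sequence, (5) gives $\tau_1\le\sqrt n/(s_n\sqrt{\lambda_1}\,|y_1|)$. This is $o_P(n)$, since $y_1$ has a bounded density. The other $\tau_i$ are bounded, so $\sum\tau_i/n\to v$. Lemma 3(iii) gives $\|\bar{\mathbf x}\|^2/n\to q+c$, and $\mathrm{mse}/n\to\mathcal E_0=\mathcal E_1+c$. ∎

## Appendix E: Proof of Theorem 4

By Step 5, (14) tends in probability to $\mathcal E_\vartheta(R_*)$. By (1), it suffices to show that $(I_n-nR_*)/\sqrt n\Rightarrow\mathcal N(0,V)$.

By (4), $I_n$ is the supremum over $s\le\beta'$ and $\kappa>-\lambda_1$ of

$$J_n(s,\kappa)=\frac n2+\frac12\ln\det\big(sP(B+\kappa)\big)-\frac s2\,\mathbf r^T(B+\kappa)^{-1}\mathbf r,$$

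where $\mathbf r=(B+\kappa-A'^TA)\mathbf X-A'^T\mathbf N$. Put $j(s,\kappa)=-s\epsilon_0-\phi(s,\kappa)$. Its maximum $R_*$ is attained at $(s_*,\kappa_*)$. By Lemma 2, the maximizer of $J_n$ converges to this point in probability.

*Case $\kappa_*>-\lambda_*$.* Let $C$ be the circulant with eigenvalues $H(2\pi l/n)$, and define $C'$ similarly. Comparing truncated and cyclic shifts gives

$$\|A-C\|_{\rm tr}\le\sum_k\min(|k|,n)\,|h_k|=o(\sqrt n),$$

and likewise for $A'$. On a small complex neighborhood of $(s_*,\kappa_*)$, all the matrices and resolvents involved are bounded. Passing to circulants therefore changes the log-determinant by $o(\sqrt n)$, and the quadratic form by $o(\sqrt n)$ in $L^1$. The moduli of continuity of $H$ and $H'$ are $o(\delta^{1/2})$, so the resulting Riemann sums equal $n$ times their integrals up to $o(\sqrt n)$.

The quadratic form has variance $O(n)$. Hence $G_n=(J_n-nj)/\sqrt n$ has $\mathbb E|G_n|=O(1)$ uniformly on the neighborhood. By Cauchy's estimates, its gradient is uniformly $O_P(1)$ on a smaller one. Since $j\le R_*$, it follows that

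$$I_n=nR_*+\sqrt n\,G_n(s_*,\kappa_*)+o_P(\sqrt n).\tag{20}$$

Write $\mathbf X=\sqrt{nP}\,\mathbf g/\|\mathbf g\|$, with $\mathbf g$ standard normal. Up to $o_P(\sqrt n)$, the circulant version of $s_*\mathbf r^T(B+\kappa_*)^{-1}\mathbf r$ equals its value at $\mathbf X=\sqrt P\mathbf g$, minus $\langle\alpha\rangle(\|\mathbf g\|^2-n)$. This is a constant plus a quadratic form in the standard normal vector $(\mathbf g,\sqrt\beta\,\mathbf N)$, with bounded eigenvalues.

The $2\times2$ symbol of this form is a rank-one Hermitian matrix with diagonal $(\alpha,\eta)$, minus $\operatorname{diag}(\langle\alpha\rangle,0)$. The average trace of its square is $\langle(\alpha+\eta)^2\rangle-\langle\alpha\rangle^2=2V$, which is positive because $\eta\not\equiv0$. The central limit theorem for Gaussian quadratic forms gives $G_n(s_*,\kappa_*)\Rightarrow\mathcal N(0,V)$.

*Case $\kappa_*=\lambda_*=0$.* Since $v<\infty$, the function $H'$ has no zero, and Lemma 4 applies. Raise the $k$ small singular values of $A'$ to $1$, and call the resulting function $\tilde J_n$. This changes $A'$ by $O(1)$ in trace norm, so the preceding estimates hold for $\tilde J_n$ near $(s_*,0)$.

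Only $k$ terms of (4) change, and $X_i,y_i=O_P(1)$ for $i\le k$. Hence $J_n\le\tilde J_n+O_P(1)$ near $(s_*,0)$, while $J_n(s_*,1/n)\ge\tilde J_n(s_*,1/n)-O_P(\ln n)$. Admissible values of $\kappa$ exceed $-\lambda_1=-o(1/n)$, so on them $nj\le nR_*+O(1)$ near this point. Thus (20) holds with $G_n$ built from $\tilde J_n$, and the conclusion follows as before. ∎
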